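\documentstyle[twocolumn,prl,aps]{revtex}
\begin{document}
\title{Pseudospin Symmetry, Planar Loops, and Absence of Charge Density Wave in One-Dimensional Tight-Binding Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an on-site attraction of any strength produces neither a charge-density wave (CDW) nor on-site pairing order in a half-filled chain with positive nearest-neighbor hopping. The lattice may be frozen or quantized. The modulus of the pseudospin correlation, averaged over any $N$ consecutive sites, is at most $C[\ln(N+1)]^{-1/6}$ with an absolute constant $C$. The same bound excludes spin-density-wave order at any filling and for any density-density interaction. If the interactions are bounded and the hoppings are bounded above and below, the order parameter also vanishes in all states of vanishing excitation energy per site, so no infinitesimal field can induce it. No gap, translation invariance or finite susceptibility is assumed. The pseudospin symmetry breaking predicted by Shen and Xie for the dimerized chain is therefore an artifact of mean-field theory.
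\end{abstract}

Peierls \cite{Peierls} showed that a half-filled chain gains energy by dimerizing. For classical lattice coordinates his argument has been made rigorous \cite{KL} in the Su-Schrieffer-Heeger (SSH) model \cite{SSH}. Whether the electron density alternates as well is a separate question. Shen and Xie \cite{SX} observed that the model has the pseudospin SU(2) symmetry of the Hubbard model \cite{Yang}, so that a CDW must break a continuous symmetry. They showed that dimerization alone leaves this symmetry intact. From a mean-field treatment of the dimerized chain they then concluded that an on-site attraction breaks it in the thermodynamic limit.

Coleman's theorem \cite{Coleman} suggests the opposite, but its lattice versions do not decide the question. The bounds of Koma and Tasaki \cite{KT} require a positive temperature. The zero-temperature theorems based on the uncertainty relation \cite{PS,Shastry,Momoi} require a finite susceptibility, here the compressibility (see also \cite{sep} on the uniform Hubbard model). This hypothesis matters, since some chains do break a continuous symmetry \cite{WKL}. Unconditional results are known for antiferromagnetic spin chains \cite{Shastry,AN} and for weakly repulsive chains away from half filling \cite{BFM}. Spin-reflection positivity excludes charge and pairing order at half filling \cite{KK,Fauseweh}, but only for repulsion. The Lieb-Mattis theorem \cite{LM} allows arbitrary couplings, but fixes only the total spin.

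In this paper we first represent the pseudospins by non-crossing loops. We then prove a universal bound on the order parameter of any quantum state with such a representation. Next we show that a weak symmetry-breaking field does not change the conclusion. At the end we discuss the limits of the method.

Consider a chain or ring of $L$ sites with
\begin{eqnarray}
H&=&-\sum_n t_n(u)T_n+H_{ph}\nonumber\\
&&+\sum_nU_n(\rho_{n\uparrow}-{\textstyle\frac12})(\rho_{n\downarrow}-{\textstyle\frac12}),\label{H}
\end{eqnarray}
where $T_n=\sum_\sigma(c^\dagger_{n+1,\sigma}c_{n\sigma}+{\rm h.c.})$ and $\rho_{n\sigma}=c^\dagger_{n\sigma}c_{n\sigma}$. The $U_n$ are arbitrary real numbers. The lattice has finitely many coordinates $u_i$, and
\begin{equation}
H_{ph}=\sum_i\frac{P_i^2}{2M_i}+W(u).
\end{equation}
The potential $W$ is continuous and grows at least quadratically. Acoustic phonons are included by pinning one atom. The functions $t_n(u)$ are continuous, positive and of at most linear growth. A frozen lattice is the case without coordinates. The choice $t_n=t_0+2\alpha(-1)^nu$ with fixed $u$ gives the dimerized chain of Ref.~\cite{SX}. On an open frozen chain the signs of the $t_n$ can be gauged away.

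Put $\rho_n=\rho_{n\uparrow}+\rho_{n\downarrow}$ and $e_n=1-\rho_n$. The pseudospin is defined by
\begin{equation}
\tilde S^z_n={\textstyle\frac12}e_n,\quad
\tilde S^+_n=(\tilde S^-_n)^\dagger=(-1)^nc_{n\uparrow}c_{n\downarrow}.
\end{equation}
Its sum over $n$ commutes with $H$ on an open chain or an even ring. The ordinary spin is denoted by ${\bf S}_n$. Throughout,
\begin{equation}
\phi(N)=C[\ln(N+1)]^{-1/6},
\end{equation}
where $C$ is an absolute constant.

{\it Theorem 1.} (a) Take an open chain with $L$ even, or a ring with $L/2$ an odd integer. In the ground state with $N_\uparrow=N_\downarrow=L/2$, every interval $\Lambda$ of $N$ sites satisfies
\begin{equation}
\frac1{N^2}\sum_{m,n\in\Lambda}|\langle\tilde{\bf S}_m\cdot\tilde{\bf S}_n\rangle|\le\phi(N).\label{T1}
\end{equation}
(b) Take an open chain with any $N_\uparrow=N_\downarrow$. Add to $H$ any real potential $V(u,\rho_1,\dots,\rho_L)$ that is continuous and of at most linear growth in $u$. Then the ground state satisfies (\ref{T1}) with ${\bf S}$ in place of $\tilde{\bf S}$.

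We begin with the world-line expansion \cite{Hirsch}. Use the occupation basis, with all up-spin creation operators placed before the down-spin ones. Each site is in one of the states $0,2,\uparrow,\downarrow$. The nonzero elements of $T_n$ equal $1$ and describe three kinds of jump:

(i) a {\it move} exchanges $0$ or $2$ with a neighboring $\uparrow$ or $\downarrow$;

(ii) a {\it cap} turns $(0,2)$ or $(2,0)$ into either $(\uparrow,\downarrow)$ or $(\downarrow,\uparrow)$;

(iii) a {\it cup} is the reverse of a cap.

\noindent This also holds for the closing bond of a ring when $N_\uparrow$ and $N_\downarrow$ are odd. By the Feynman-Kac and Dyson formulas, the kernel of $e^{-\beta H}$ is an integral over lattice paths $u(\tau)$, with a positive measure, and over histories of jumps, with weight
\begin{equation}
\prod_jt_{n_j}(u(\tau_j))\,d\tau_j\;
\exp\Big[-\!\int\! d\tau\sum_nU_n\Big(\frac{e_n^2}2-\frac14\Big)\Big].\label{wt}
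\end{equation}
The kernel is strictly positive in each sector $(N_\uparrow,N_\downarrow)$. Each such sector therefore has a unique, strictly positive ground state.

Draw a vertical line in space-time wherever $e_n\ne0$, directed upward if $e_n=1$ and downward if $e_n=-1$. At each jump draw a horizontal segment across the bond. Exactly one vertical line ends at each end of this segment, so we obtain disjoint oriented curves. Reversing any one curve gives an allowed history with the same weight (\ref{wt}).

At a fixed time, let $Y=\{y_1<\dots<y_k\}$ be the set of sites with $e_n\neq0$. Regard these sites as qubits with
\begin{equation}
Z_j=(-1)^je_{y_j},
\end{equation}
and let $X_j$ be the Pauli matrix that flips $Z_j$. A {\it diagram} $p$ joins $k$ points on the top and $k$ points on the bottom of a rectangle in pairs, by disjoint curves \cite{TL}. Let $\Gamma_p$ be the matrix whose element in the $Z$ basis is $1$ if the two ends of every curve have equal $Z$, and $0$ otherwise. We call a density matrix {\it planar} if it has the form $\sum_pw_p\Gamma_p$ with $w_p\ge0$. We call an electron-lattice state planar if, for every $Y$, projecting on $Y$ and tracing out the lattice and the spins leaves a multiple of a planar density matrix.

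The curves of a history obey this rule for $Z$. If both ends of a curve are on the same side, they enclose an even number of other ends. Their indices $j$ then have opposite parity, and their values of $e$ are opposite. If the ends are on different sides, both the parity and $e$ agree.

For Theorem 1(a), let $\Phi$ be $|\uparrow\downarrow\uparrow\downarrow\cdots\rangle$ times a positive lattice wave function, and put $\Psi_\beta\propto e^{-\beta H}\Phi$. No curve ends at the initial time. The open curves thus pair the points of $Y$ without crossings; on a ring, close the bottom of the cylinder to obtain a disk. Summing over orientations shows that $|\Psi_\beta\rangle\langle\Psi_\beta|$ is planar. Moreover, $\Psi_\beta$ is a pseudospin singlet because $\Phi$ is, and it converges to the ground state as $\beta\to\infty$.

A planar density matrix has three properties.

(P1) It is invariant under the simultaneous rotation $X_j\to X_j\cos\theta+Z_j\sin\theta$, $Z_j\to Z_j\cos\theta-X_j\sin\theta$. Indeed, $\Gamma_p$ is a product of Kronecker deltas, so it commutes with $O^{\otimes k}$ for every real orthogonal $O$.

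(P2) Identifying the top and bottom of $p$ gives disjoint loops in an annulus. Choose $p$ with probability $w_p{\rm Tr}\,\Gamma_p$. The joint law of the $Z_j$ is then obtained by giving the loops independent fair signs. Given $p$, a product of $Z$'s has mean $1$ if each loop carries an even number of factors, and mean $0$ otherwise. In particular $\langle Z_aZ_b\rangle={\bf P}(a\leftrightarrow b)$, the probability that $a$ and $b$ lie on one loop.

(P3) If $a\leftrightarrow b$, every other loop has an even number of points between $a$ and $b$. This is the Jordan curve theorem, since $a$ and $b$ lie on the same side of the other loop.

{\it Lemma.} For a planar density matrix and any $N$ consecutive qubits, $\sum_{a,b}{\bf P}(a\leftrightarrow b)\le N^2\phi(N)$.

The idea is that, by (P3), order of $Z$ forces order of a string of $Z$'s. By (P1) it also forces order of $X$, which anticommutes with the string. String order is known to dominate N\'eel order in spin-1 chains \cite{KenTas}, and Levin \cite{Levin} proved that order and disorder parameters exclude each other in gapped chains. Here we have neither a gap nor clustering. We replace them by a Ward identity and a comparison of length scales. A related comparison of block lengths appears in \cite{Fauseweh}.

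{\it Proof.} Write $\|A\|_2=\langle A^\dagger A\rangle^{1/2}$. For a block $B$ of qubits, let $z_B$ and $x_B$ be the averages of $Z_j$ and $X_j$ over $B$. Let $v_B$ be the random vector whose components are the fractions of $B$ on the different loops. Its Euclidean norm is at most $1$, and
\begin{equation}
\langle z_Bz_{B'}\rangle=\langle x_Bx_{B'}\rangle={\bf E}\,v_B\cdot v_{B'}.
\end{equation}
Set $q(B)=\langle z_B^2\rangle$.

Let $B$ consist of four consecutive blocks $B_1,\dots,B_4$ of length $\ell$, with corresponding quantities $z_i,x_i,v_i$. Define
\begin{equation}
\Delta=\frac14\sum_iq(B_i)-q(B)=\frac14\sum_i{\bf E}|v_i-v_B|^2 .
\end{equation}
We shall show that
\begin{equation}
q(B)^6\le24^4(\Delta+1/\ell).\label{step}
\end{equation}
Put $r=q(B)^{1/2}$ and $\epsilon=(\Delta+1/\ell)^{1/2}$. We may assume $\epsilon\le r^2$, since otherwise (\ref{step}) is immediate. Note that
\begin{equation}
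\|z_i-z_B\|_2=({\bf E}|v_i-v_B|^2)^{1/2}\le2\epsilon .\label{close}
\end{equation}

For $b\in B_2$ and $b'\in B_4$, let $J$ be whichever of the intervals $[b,b']$ and $[b,b'-1]$ has an even number of points. Let $M$ be the average of $\prod_{j\in J}Z_j$ over $b$ and $b'$. If $b\leftrightarrow b'$, every other loop meets $J$ evenly by (P3). Since $|J|$ is even, so does the loop through $b$. By (P2), for all $a$ and $a'$,
\begin{equation}
\Big\langle Z_aZ_{a'}\prod_{j\in J}Z_j\Big\rangle\ge{\bf P}(a\leftrightarrow a',\,b\leftrightarrow b').
\end{equation}
Average over $a,a',b\in B_2$ and $b'\in B_4$. Then replace the four vectors by $v_B$ one at a time, using (\ref{close}):
\begin{eqnarray}
\langle Mz_2^2\rangle&\ge&{\bf E}\,[\,|v_2|^2\,v_2\cdot v_4]\nonumber\\
&\ge&{\bf E}|v_B|^4-8\epsilon\ \ge\ r^4-8\epsilon.\label{low}
\end{eqnarray}

For an upper bound, write $z=z_2$, $x=x_2$ and
\begin{equation}
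\xi=\frac{x_1+x_3}2,\quad d=\frac{x_1-x_3}2,\quad\zeta=\frac{z_1+z_3}2 .
\end{equation}
From (\ref{close}) and (P1),
\begin{equation}
\|d\|_2\le2\epsilon,\quad\|z-\zeta\|_2\le4\epsilon,\quad\|x\|_2=\|z\|_2\le3r.
\end{equation}
Every $J$ contains $B_3$ and avoids $B_1$, so $M\xi=dM$. Also $\|M\|\le1$, and $z$ commutes with $M$, $\xi$ and $d$. Put
\begin{equation}
\delta=\frac\epsilon r,\quad g=\frac{\delta^2}{\xi^2+\delta^2},\quad g_1=\frac{\xi}{\xi^2+\delta^2},
\end{equation}
and $I=\langle zgz\rangle$. Then $1=g+\xi g_1$, $g^2\le g$ and $g_1^2\le g/\delta^2$. The Schwarz inequality gives
\begin{eqnarray}
\langle Mz^2\rangle&=&\langle zMgz\rangle+\langle dMzg_1z\rangle\nonumber\\
&\le&(3r+2\epsilon/\delta)\sqrt I=5r\sqrt I.\label{up}
\end{eqnarray}

It remains to bound $I$. Let $\partial$ denote $d/d\theta$ at $\theta=0$ for the rotation in (P1), so that $\partial\xi=\zeta$ and $\partial z=-x$. Take
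\begin{equation}
f=\arctan\frac\xi\delta=\frac12\sum_\pm\int_\delta^\infty\frac{dy}{\xi\pm iy},
\end{equation}
with the sum taken under the integral. For $R=(\xi\pm iy)^{-1}$ we have
\begin{equation}
\partial R=-R\zeta R=-R^2\zeta+R^2[\zeta,\xi]R.
\end{equation}
Since $\|[\zeta,\xi]\|\le1/\ell$, the last term has norm at most $1/(\ell y^3)$. Hence $\|\partial f-g\zeta/\delta\|\le1/(2\ell\delta^2)$. The Ward identity $\langle\partial(zf)\rangle=0$ reads $\langle z\,\partial f\rangle=\langle xf\rangle$. With $1/\ell\le\epsilon^2$ it yields
\begin{equation}
|\langle zg\zeta\rangle|\le\frac\pi2\,\delta\|x\|_2+\frac1{2\ell\delta}\le6\epsilon .
\end{equation}
Thus $I\le6\epsilon+\|z-\zeta\|_2\le10\epsilon$. Equations (\ref{low}) and (\ref{up}), together with $\epsilon\le r\sqrt\epsilon$, now give $r^4\le24r\sqrt\epsilon$. This is (\ref{step}).

Next take a window of $4^m$ qubits and divide it into blocks of length $4^j$. Let $q_j$ be the mean of $q(B)$ over these blocks. Then $1=q_0\ge q_1\ge\cdots$, and (\ref{step}) with Jensen's inequality gives
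\begin{equation}
q_{j+1}^6\le24^4(q_j-q_{j+1}+4^{-j}).
\end{equation}
Summing over $j<m$, we obtain $mq_m^6\le\frac73\,24^4$, so $q_m\le10\,m^{-1/6}$.

For $4^m\le N<4^{m+1}$ with $m\ge1$, cover the window by at most $2N/4^m$ subwindows of length $4^m$. Overlaps do no harm, because $\langle Z_aZ_b\rangle\ge0$. The triangle inequality for $\|\cdot\|_2$ gives $\sum_{a,b}\langle Z_aZ_b\rangle\le40N^2m^{-1/6}$. The case $N<4$ is trivial, and the Lemma is proved.

An interval $\Lambda$ of $N$ sites contains at most $N$ points of $Y$, and $N^2\phi(N)$ increases with $N$. Averaging the Lemma over $Y$, we find that every planar electron-lattice state obeys
\begin{equation}
\frac1{N^2}\sum_{m,n\in\Lambda}|\langle e_me_n\rangle|\le\langle G_\Lambda\rangle\le\phi(N),\label{G}
\end{equation}
where $G_\Lambda=(N^{-1}\sum_{y_j\in\Lambda}Z_j)^2$. In a singlet, $\langle\tilde{\bf S}_m\cdot\tilde{\bf S}_n\rangle=\frac34\langle e_me_n\rangle$. Applying (\ref{G}) to $\Psi_\beta$ and letting $\beta\to\infty$ proves Theorem 1(a).

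The list (i)--(iii) is unchanged when the pairs of symbols $\{0,2\}$ and $\{\uparrow,\downarrow\}$ are exchanged. For part (b) we therefore draw the curves through the singly occupied sites and orient them by the spin. Reversing a curve changes no $\rho_n$, so the weights remain independent of orientation when $V$ is added. We start from a configuration of empty and doubly occupied sites, which is a spin singlet. The rest of the proof is the same.

Absence of long-range order in a finite-volume ground state does not by itself exclude an ordered state selected by an infinitesimal field. The next theorem does. Let $E_0$ be the lowest eigenvalue of $H$ over all particle numbers.

{\it Theorem 2.} Given $0<t_-\le t_+$, $U_+$ and $\eta>0$, there are $\kappa>0$ and $L_0$ with the following property. On any chain or ring with $L\ge L_0$, $t_-\le t_n(u)\le t_+$ and $|U_n|\le U_+$, every state with $\langle H\rangle\le E_0+\kappa L$ satisfies
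\begin{equation}
\frac1L\sum_n|\langle\tilde{\bf S}_n\rangle|\le\eta,\qquad
\frac1L\sum_n|\langle{\bf S}_n\rangle|\le\eta.
\end{equation}

{\it Proof.} Removing one hopping term changes $H$ by at most $2t_+$ in norm, so we consider open chains. The partial particle-hole transformation exchanges spin and pseudospin and reverses the $U_n$, so it suffices to treat $\tilde{\bf S}$.

Suppose the claim fails. Rotate the pseudospin and decrease $\eta$ if necessary. We obtain a sequence of chains with $L\to\infty$, positive numbers $h\to0$, and states with
\begin{equation}
\langle H\rangle\le E_0+h^2L,\qquad\sum_ns_n\langle e_n\rangle\ge\eta L,\label{bad}
\end{equation}
where $s_n=\pm1$. Below, $o(1)$ refers to this sequence. Put $K=\lceil h^{-1/4}\rceil$, so that $K\to\infty$ and $hK^2\to0$. For each chain choose $\beta$ to be an even multiple of $K$, so large that
\begin{equation}
{\rm Tr}\,e^{-(H-E_0)}\le e^{h^2L\beta}.\label{beta}
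\end{equation}
We derive a contradiction in five steps.

First, we trade the field for a weight that ignores orientations. Let ${\bf P}$ now denote the normalized measure on the periodic histories in ${\rm Tr}\,e^{-\beta H}$. All curves are closed, and their orientations are independent and fair. Let $l_\gamma$ be the vertical length of the curve $\gamma$. The variational principle, (\ref{bad}) and (\ref{beta}) give
\begin{equation}
e^{h(\eta-2h)L\beta}\le\frac{{\rm Tr}\,e^{-\beta(H-h\sum s_ne_n)}}{{\rm Tr}\,e^{-\beta H}}
\le{\bf E}\prod_\gamma\cosh(hl_\gamma).
\end{equation}
Cut space-time into cells along the times $jK$ and the positions $jK+\frac12$. Let $F$ be the total vertical length of the curves that are not contained in one cell. It is a sum over cells of terms in $[0,K^2]$, each determined by the picture inside its cell. A curve contained in one cell has $l_\gamma\le K^2$. The product is therefore at most $\exp(hF+h^2K^2L\beta/2)$.

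Define $d{\bf Q}=e^{hF}d{\bf P}/{\bf E}e^{hF}$. By convexity $h{\bf E}_{\bf Q}F\ge\ln{\bf E}e^{hF}$, and so
\begin{equation}
{\bf E}_{\bf Q}F\ge(\eta-o(1))L\beta,\qquad d{\bf Q}/d{\bf P}\le e^{hL\beta}.\label{Q}
\end{equation}

Second, we show that (\ref{G}) survives under ${\bf Q}$. The histories in one time slab of length $K$, weighted by their share of $e^{hF}$, define an operator ${\cal T}$. It is self-adjoint, because time reversal of the slab preserves the weights. Thus ${\cal T}^{\beta/K}$ is positive and, once normalized, is a density matrix. It is planar, since its weights do not depend on orientations. Hence (\ref{G}) holds under ${\bf Q}$ at the times $jK$.

To reach other times we use a complex gauge transformation, in the manner of \cite{KT}. Fix $N$ and let $G=\sum_\Lambda G_\Lambda$, summed over all intervals of $N$ sites. Each $G_\Lambda$ lies in $[0,1]$ and depends only on the occupations in $\Lambda$. A jump therefore changes $G$ by an amount $\delta G$ with $|\delta G|\le N+1$. In the Hermitian part of $H_\lambda=e^{\lambda G}He^{-\lambda G}$, the hopping elements are multiplied by $\cosh(\lambda\,\delta G)$. For $0\le\lambda\le1$ this part is at least $E_0-C_N\lambda^2L$, where $C_N$ depends only on $N$ and $t_+$. Consequently $\|e^{-sH_\lambda}\|\le e^{-sE_0+sC_N\lambda^2L}$.

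For $0\le s\le K-1$ put
\begin{equation}
D_s=\sum_{j=0}^{\beta/K-1}[G(jK+s)-G(jK)].
\end{equation}
Estimate one factor $e^{-(K-s)H}$ in trace norm by (\ref{beta}), and all other factors in operator norm:
\begin{eqnarray}
{\bf E}e^{\lambda D_s}&=&\frac{{\rm Tr}\,(e^{-(K-s)H}e^{-sH_\lambda})^{\beta/K}}{{\rm Tr}\,e^{-\beta H}}\nonumber\\
&\le&e^{(C_N\lambda^2+h^2)L\beta}.
\end{eqnarray}
Take $\lambda=\sqrt h$. Jensen's inequality and (\ref{Q}) give ${\bf E}_{\bf Q}D_s\le(C_N+2)\sqrt h\,L\beta$. Per slab and per site this is $O(\sqrt hK)=o(1)$. The omitted times have relative length $1/K$. It follows that
\begin{equation}
\frac1{L\beta}\int_0^\beta{\bf E}_{\bf Q}G(\tau)\,d\tau\le\phi(N)+o(1).\label{avg}
\end{equation}
At every time, ${\bf E}_{\bf Q}G_\Lambda=N^{-2}\sum_{m,n\in\Lambda}{\bf Q}(m\leftrightarrow n)$, where the arrow now means that one curve passes through both sites at that time.

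Third, we pass to the infinite plane. Call the regions between the curves {\it faces}. Color a face black or white according to the parity of the number of lines to its left. Move the origin to a uniformly chosen site and time, and retain only the unoriented curves and the colors. In a box about the origin, this picture is determined by the jumps and finitely many binary variables.

A given set of $j$ jumps is compatible with at most $4^L2^j$ histories. Also ${\rm Tr}\,e^{-\beta H}\ge e^{-U_+L\beta/4}{\rm Tr}\,e^{-\beta H_{ph}}$. By (\ref{wt}) and (\ref{Q}), the law of the jumps thus has density at most $e^{C'L\beta}$ with respect to the Poisson process of rate $2t_+$, with $C'$ uniform along the sequence. Relative entropy with respect to a product measure is convex, and it is superadditive over disjoint boxes. The relative entropy in any fixed box about the random origin is therefore bounded. So the local densities are uniformly integrable, and along a subsequence the probabilities of all local events converge.

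The limit law $\nu$ is invariant under space and time shifts. Its jumps have finite intensity and occur at distinct times. Each curve is either closed or unbounded in both directions. Since $K\to\infty$, (\ref{Q}) implies
\begin{equation}
\nu(\mbox{the origin is on an unbounded curve})\ge\eta.\label{inf}
\end{equation}
The event $m\leftrightarrow n$ on the axis $\tau=0$ is an increasing union of local events. Hence (\ref{avg}) implies
\begin{equation}
\frac1{N^2}\sum_{m,n=1}^N\nu(m\leftrightarrow n)\le\phi(N)\quad\mbox{for all }N.\label{nu}
\end{equation}

Fourth, we show that faces can be joined at finite cost. Fix an integer $R$ and a time $\tau_0>0$, and suppose that no jump touches the sites $[-R,R]$ during $[0,\tau_0]$. Let $a<b$ be consecutive lines in this window with white between them. Insert jumps that move the line from $a$ to $b-1$, cap it with the line at $b$, recreate both by a cup, and move it back. This restores all spins and builds a black bridge across the white gap. Do this successively for every such gap, at uniformly distributed ordered times in $(0,\tau_0)$.

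The black set only grows. Its part in the box $[-R-\frac12,R+\frac12]\times[0,\tau_0]$ becomes connected, and nothing changes outside this box.

Under ${\bf Q}$, an unoriented history has the weight (\ref{wt}) times $e^{hF}2^{\#\,{\rm curves}}$. The insertion adds a bounded number of jumps, each with weight at least $t_-$. Each bridge changes the number of curves by at most one, and for large $K$ the quantity $hF$ changes by at most $4hK^2$. The weight thus decreases by at most a bounded factor. For a fixed pattern of lines and colors at time $0$, the old history and the inserted times can be read off from the new history. The law of the modified picture, on the event considered, is therefore at most a constant times the original law. The constant is uniform along the sequence, so the same holds for $\nu$. In particular, the modification cannot send a set of positive probability into a null set.

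Fifth, we apply the uniqueness arguments of Newman and Schulman and of Burton and Keane \cite{BK}. Let $n_b$ be the number of unbounded black faces that meet the axis $\tau=0$. Any finite number of them meet a long enough window, and this window is free of jumps for small enough $\tau_0$.

The event $\{n_b=k\}$ is invariant under spatial shifts. Up to a null set it is therefore unaffected by changes in bounded regions. To see this, approximate it by local events with summable errors, shift these to infinity, and take their upper limit. If $2\le k<\infty$ had positive probability, bridging would lower $n_b$ with positive probability. This contradicts the fourth step.

Suppose that $n_b=\infty$ has positive probability. After bridging, a fixed box is {\it branching} with positive probability. By this we mean that its black part is connected, and that removing the box splits the corresponding face into at least three unbounded pieces. By the fourth step the same is true under $\nu$. Place disjoint translates of the box on a lattice. A square of side $S$ then contains on average at least $cS^2$ branching boxes, with $c>0$.

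Now form a graph from these boxes, the black components between them inside the square, and the black intervals on its boundary. Take a spanning forest and prune it until all leaves are boundary intervals. Every branching box retains degree at least three. Their number is thus at most the number of boundary intervals, whose mean is $O(S)$. This is impossible for large $S$.

Hence $n_b\le1$ almost surely, and the same holds for white faces. An unbounded curve separates the plane and has an unbounded face on each side. Two such curves meeting the axis would give three distinct unbounded faces meeting the axis, two of them of one color. So at most one unbounded curve meets the axis. By (\ref{inf}) and the Schwarz inequality, the left side of (\ref{nu}) is then at least $\eta^2$ for every $N$. This contradicts $\phi(N)\to0$ and proves Theorem 2.

We can now return to the CDW. Let $L$ be even, and add the staggered potential $h\sum_n(-1)^n\rho_n$ to $H$. Every pseudospin multiplet with an even particle number has a half-filled member. The unitary operator $c_{1\uparrow}+c_{1\uparrow}^\dagger$ changes the number parity at a bounded cost in energy. The lowest half-filled level of $H$ is thus $E_0+O(1)$, and the half-filled ground state in the potential has $\langle H\rangle\le E_0+2|h|L+O(1)$. Under the hypotheses of Theorem 2,
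\begin{equation}
\lim_{h\to0}\limsup_{L\to\infty}\Big|\frac1L\sum_n(-1)^n\langle\rho_n\rangle_h\Big|=0.
\end{equation}
The same reasoning applies to on-site pairing fields and to fields with any spatial pattern. For the dimerized chain with $t_0\pm2\alpha u\neq0$, the mean-field CDW state of Ref.~\cite{SX} must lie above the true ground state by an energy proportional to $L$.

We close with three remarks on the scope of these results. The strictly linear geometry is essential. On a quasi-one-dimensional bipartite lattice with unequal sublattices in each cell, the attractive Hubbard model has an extensive ground-state pseudospin \cite{Lieb}, and both theorems fail.

Positivity of the hopping is used when the lattice is quantized. The theorems cover the SSH law $t_0-\alpha(u_{n+1}-u_n)$ cut off to any interval $[t_-,t_+]$ with $t_->0$. Theorem 1 also covers an uncut linear coupling $t_0+\alpha(b_n+b_n^\dagger)$ to independent bond oscillators. For $t_0,\alpha>0$ this operator has nonnegative elements in the phonon number basis, which is all the expansion needs. We have not treated quantized acoustic phonons with the linear law continued to negative hopping.

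Finally, we do not claim that the logarithmic rate is optimal; a power law is expected for uniform chains. The merit of the bound is that it depends on no parameter of the model. The Lemma does not even refer to a Hamiltonian, and it applies to every nonnegative superposition of non-crossing valence-bond states with the Marshall sign convention.

In summary, the pseudospin world lines of a tight-binding chain form non-crossing loops, and this geometry is incompatible with long-range order. Shen and Xie correctly identified the CDW with the breaking of pseudospin symmetry. For the chains (\ref{H}), however, no on-site interaction brings this order about, with or without dimerization.

\end{document}
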